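\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={16cm,22cm}]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{constr}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the splitting of $MT\theta_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pedersen and Senger showed that, through degree $\floor{\frac n2}-6$, the Madsen--Tillmann spectrum $MT\theta_n$ is the sum of $\Sigma^{-2n}MO\langle n+1\rangle$ and $\Sigma^{\infty-2n}\R P^\infty_{2n}$. We give a short proof that needs no spectral sequence, Ext calculation or completion. It treats the obstruction to destabilizing the universal bundle to the odd rank $2n-1$, and shows that this vanishes by a connectivity count. The same argument extends the splitting to degree $\frac{3n}{4}-O(\log n)$ and bounds the geometric dimension of bundles over highly connected complexes.
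\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The stable homology of the diffeomorphism groups of the manifolds $W^{2n}_g=\#_g(S^n\times S^n)$ is governed by a Thom spectrum. Write $\theta_n\colon\tau_{>n}BO(2n)\to BO(2n)$ for the $n$-connected cover, $\gamma_{2n}$ for the tautological bundle, and $MT\theta_n$ for the Thom spectrum of $-\theta_n^*\gamma_{2n}$. For $2n\geq6$, Galatius and Randal-Williams proved that $B\Diff(W^{2n}_g,D^{2n})$ and $\Omega^\infty_0MT\theta_n$ have the same homology in a range of degrees that grows with $g$; see \cite{GRW20}.

Stabilizing the bundle compares $MT\theta_n$ with a more familiar bordism spectrum, through a fiber sequence
\begin{equation}\label{eq:seq}
F_n\lto\Sigma^{2n}MT\theta_n\xrightarrow{\ s\ }MO\langle n+1\rangle .
\end{equation}
The map $s$ was used in \cite{GRW16} to compute $\pi_1MT\theta_n$, and with it the abelianization of the mapping class group. Pedersen and Senger \cite[Theorem 1.1]{PS} then showed that \eqref{eq:seq} splits after the Postnikov truncation $\tau_{\leq\ell}$ with $\ell=2n+\floor{\frac n2}-6$, and applied this to $H_2(B\Diff(W^{2n}_g,D^{2n});\Z)$. Theirs is the only earlier proof we know of. The purpose of this note is to give a simpler one.

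\subsection{Results}
For $n\geq1$, let $h(n)$ count the integers $1\leq k\leq n$ with $k\equiv0,1,2,4\pmod 8$, and put
\begin{equation}\label{eq:Nr}
N=\max\{0,\ h(n)-\lceil\log_2n\rceil-1\},\qquad r=N+2\floor{N/4}.
\end{equation}

\begin{theorem}\label{thm:main}
The sequence \eqref{eq:seq} splits after applying $\tau_{\leq\ell}$ for every $\ell<2n+r$, and in particular for $\ell=2n+\floor{\frac n2}-6$. For these $\ell$ we have
\begin{align*}
\tau_{\leq\ell}\Sigma^{2n}MT\theta_n&\simeq\tau_{\leq\ell}MO\langle n+1\rangle\oplus\tau_{\leq\ell}F_n\\
&\simeq\tau_{\leq\ell}MO\langle n+1\rangle\oplus\tau_{\leq\ell}\Sigma^\infty\R P^\infty_{2n}.
\end{align*}
\end{theorem}

\begin{remark}
Desuspending $2n$ times gives the equivalences stated in \cite{PS}. Since $r=\frac{3n}4-O(\log n)$, the range is larger than theirs for large $n$. For example, $MT\theta_{100}$ splits through degree $62$ rather than $44$.
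\end{remark}

Sections \ref{sec:family} and \ref{sec:split} contain the proof. In Section \ref{sec:gd} we deduce an unstable statement from the same argument.

\begin{corollary}\label{cor:gd}
Every real vector bundle over an $n$-connected CW complex of dimension at most $2n+r$ is stably equivalent to a bundle of rank $2n$.
\end{corollary}

\subsection{Sketch of the proof}
The fibration $BO(d)\to BO$ has a stable Euler class $e_d$, which is a section of a family of spectra $Y_d$ over $BO$. The connecting map of \eqref{eq:seq} is obtained from $e_{2n}$ by passing to Thom spectra. So it is enough to show that $e_{2n}$ vanishes over a skeleton of $BO\langle n+1\rangle$.

The class $e_{2n}$ is the image of $e_{2n-1}$, and odd rank is easier. For odd $d$, the family $H\Z\otimes Y_d$ is, in a range, a \emph{constant} sum of \emph{mod $2$} Eilenberg--Mac\,Lane spectra. Hence a map of base spaces that is zero on reduced mod $2$ homology lifts any section to $I\otimes Y_d$, where $I=\tau_{\geq1}\Sph$. By a theorem of Stong, the last $N$ maps in the Whitehead tower from $BO\langle n+1\rangle$ to $BO$ are of this kind in the range we need. Thus $e_{2n}$ lifts to $I^{\otimes N}\otimes Y_{2n}$, and it vanishes for connectivity reasons. Besides Stong's theorem and Bott periodicity, we use only the bottom cells of $O/O(d)$ and the vanishing of $\pi_4\Sph$ and $\pi_5\Sph$.

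The plan of pulling the obstruction back along the Whitehead tower and applying Stong's theorem is that of \cite{PS}. There it is carried out on Thom spectra in rank $2n$. This requires an auxiliary spectrum that removes an $h_0$-tower, a proof that this spectrum is $2$-complete, a vanishing line for its Ext groups, and the Adams spectral sequence for maps out of minimal skeleta. It also requires balancing the number of steps against the range in which each intermediate fiber is a stunted projective spectrum. In our proof, odd rank replaces the auxiliary spectrum and the completion, and the connectivity of $I^{\otimes N}$ replaces the vanishing line and the spectral sequence. Working over $BO$ means that there are no intermediate fibers to identify.

Several of the ideas are older. Stong's theorem and Adams's vanishing theorem already appear together in Mahowald's note \cite{Mah68} on the metastable homotopy of $O(n)$. Connective covers of $BO$ are used for lifting problems by Davis \cite{Dav78}, and for bounds on Adams filtration in \cite{Stolz} and \cite[Section 10]{BHS}. The Euler class of a fibration goes back to Becker, Larmore and Crabb; see \cite[Section 3]{KW}. The relation between cofibers of maps of Madsen--Tillmann spectra and vector field obstructions is studied in \cite{BDS}. Finally, the spectra $I^{\otimes i}$ form the usual $H\Z$-based Adams tower, and Lemma \ref{lem:step} is a version for families of the standard way of raising Adams filtration.

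\subsection{Conventions}
We follow the indexing of \cite{PS}: $BO\langle k\rangle=\tau_{\geq k}BO$, with Thom spectrum $MO\langle k\rangle$, and $\R P^\infty_d=\R P^\infty/\R P^{d-1}$. A spectrum is \emph{$c$-connective} if its homotopy groups vanish in degrees below $c$. We write $\otimes$ for the smash product and $X^{(q)}$ for the $q$-skeleton of a CW complex. Maps of CW complexes are taken to be cellular.

A \emph{family} over a space $X$ is a functor from the $\infty$-groupoid $X$ to spectra, that is, a parametrized spectrum. Smash products, cofibers and truncations of families are formed fiberwise, and pullbacks are omitted from the notation. A spectrum $Z$ also denotes the constant family with fiber $Z$. A \emph{section} of a family $Y$ is a map of families $\Sph\to Y$; thus a section of a constant family $Z$ is a map $\Sigma^\infty_+X\to Z$. We use two facts, both proved cell by cell. Suppose that $X$ is a CW complex and that $Y$ has $c$-connective fibers.
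\begin{enumerate}
\item[(A)] If $\dim X<c$, every section of $Y$ is null.
\item[(B)] If $X$ is obtained from a subcomplex $X'$ by attaching cells of dimension at least $a$, the cofiber of $\colim_{X'}Y\to\colim_XY$ is $(a+c)$-connective.
\end{enumerate}

\section{The fiber sequence as a family over $BO$}\label{sec:family}

This section reduces Theorem \ref{thm:main} to the vanishing of an Euler class.

\begin{constr}
For $d\geq1$, let $V_d$ be the family of homotopy fibers of $BO(d)\to BO$. Define a family $Y_d$ over $BO$ and its section $e_d$, the \emph{Euler class}, by the cofiber sequence
\begin{equation}\label{eq:euler}
\Sigma^\infty_+V_d\lto\Sph\xrightarrow{\ e_d\ }Y_d .
\end{equation}
The fiber of $Y_d$ at the base point is $\Sigma^{\infty+1}O/O(d)$. For $d\leq d'$, stabilization gives a map $Y_d\to Y_{d'}$ that carries $e_d$ to $e_{d'}$.
\end{constr}

Sending a line to the reflection along it defines maps
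\begin{equation}\label{eq:refl}
\R P^\infty_d\lto O/O(d),
\end{equation}
compatible with the quotient maps on both sides as $d$ increases. By a classical theorem of J.\,H.\,C.~Whitehead \cite{Whi44}, the map \eqref{eq:refl} is $2d$-connected. In particular, $Y_d$ has $(d+1)$-connective fibers.

Let $B=BO\langle n+1\rangle$, modeled by a CW complex whose only cell of dimension at most $n$ is the base point. Let $T$ be the family of spheres $S^{-\gamma}$ over $B$, where $\gamma$ is the universal stable bundle of virtual rank $0$. Then $\colim_BT$ is the Thom spectrum of $-\gamma$, which inversion in $B$ identifies with $MO\langle n+1\rangle$. Since $BO(2n)\to BO$ is an isomorphism on homotopy groups in degrees at most $n$, the total space of $V_{2n}$ over $B$ is $\tau_{>n}BO(2n)$. Applying $\colim_B(T\otimes-)$ to \eqref{eq:euler} with $d=2n$ therefore gives the cofiber sequence
\begin{equation}\label{eq:thom}
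\Sigma^{2n}MT\theta_n\xrightarrow{\ s\ }MO\langle n+1\rangle\xrightarrow{\ \partial\ }\Sigma F_n=\colim_B(T\otimes Y_{2n}),
\end{equation}
in which $\partial$ is induced by $e_{2n}$.

\begin{lemma}\label{lem:fiber}
There is an equivalence $\tau_{\leq3n-1}\Sigma^\infty\R P^\infty_{2n}\simeq\tau_{\leq3n-1}F_n$.
\end{lemma}
\begin{proof}
The reflection map and the inclusion of the base point of $B$ give maps
\[
\Sigma^\infty\R P^\infty_{2n}\lto\Sigma^\infty O/O(2n)\lto\colim_B(T\otimes\Sigma^{-1}Y_{2n})=F_n .
\]
The first has $(4n+1)$-connective cofiber. The second has $(3n+1)$-connective cofiber, by (B) with $a=n+1$ and $c=2n$.
\end{proof}

\begin{lemma}\label{lem:criterion}
If $e_{2n}$ is null over $B^{(m)}$, then \eqref{eq:seq} splits after applying $\tau_{\leq\ell}$ for every $\ell<m$.
\end{lemma}
\begin{proof}
By hypothesis $\partial$ is null on $\colim_{B^{(m)}}T$, so by (B) it factors through an $(m+1)$-connective spectrum. The composite
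\[
\Sigma^{-1}MO\langle n+1\rangle\lto F_n\lto\tau_{\leq\ell}F_n
\]
then factors through an $m$-connective spectrum, and so is null. Hence the truncation map of $F_n$ extends to a map $\rho\colon\Sigma^{2n}MT\theta_n\to\tau_{\leq\ell}F_n$. The fiber of
\[
(s,\rho)\colon\Sigma^{2n}MT\theta_n\lto MO\langle n+1\rangle\oplus\tau_{\leq\ell}F_n
\]
is $\tau_{>\ell}F_n$. So $\tau_{\leq\ell}(s,\rho)$ is an equivalence, and it turns the two maps of the truncated sequence into the inclusion and the projection.
\end{proof}

\section{Splitting $MT\theta_n$}\label{sec:split}

We now show that $e_{2n}$ is null over $B^{(2n+r)}$. The first lemma is the reason for passing to odd rank.

\begin{lemma}\label{lem:constant}
For odd $d$, the family $\tau_{\leq2d}(H\Z\otimes Y_d)$ over $BO$ is equivalent to the constant family
\[
K=\bigoplus_{\substack{d<i\leq2d\\ i\text{ even}}}\Sigma^iH\F_2 .
\]
\end{lemma}
\begin{proof}
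By \eqref{eq:refl}, for $i\leq2d$ the group $\pi_i$ of a fiber of $H\Z\otimes Y_d$ is $\widetilde H_{i-1}(\R P^\infty_d;\Z)$. As $d$ is odd, this is $\Z/2$, generated by the $(i-1)$-cell, when $i>d$ is even, and it is zero otherwise.

Fix an even $i$ with $d<i\leq2d$. The same calculation with $i-1$ in place of $d$, together with the Hurewicz theorem, shows that the fibers of $\tau_{\leq i}Y_{i-1}$ are $\Sigma^iH\F_2$. This spectrum has a contractible space of self-equivalences, so the family $\tau_{\leq i}Y_{i-1}$ is constant. Extend the composite
\[
Y_d\lto Y_{i-1}\lto\tau_{\leq i}Y_{i-1}\simeq\Sigma^iH\F_2
\]
$H\Z$-linearly to a map of families $H\Z\otimes Y_d\to\Sigma^iH\F_2$. On $\pi_i$ of the fiber at the base point, this is the isomorphism $\widetilde H_{i-1}(\R P^\infty_d;\Z)\to\widetilde H_{i-1}(\R P^\infty_{i-1};\Z)$. Together these maps give a map $H\Z\otimes Y_d\to K$ that is a fiberwise isomorphism on $\pi_i$ for all $i\leq2d$.
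\end{proof}

Let $I=\tau_{\geq1}\Sph$, so that there is a cofiber sequence $I\to\Sph\to H\Z$.

\begin{lemma}\label{lem:step}
Let $d$ be odd, let $q\leq2d$, and let $Z$ be a $0$-connective spectrum. Let $f\colon X'\to X$ be a map of CW complexes over $BO$ that is zero on $H_j(-;\F_2)$ for $0<j\leq q$. If $\sigma$ is a section of $Z\otimes Y_d$ over $X^{(q+1)}$, then over $(X')^{(q)}$ the section $f^*\sigma$ lifts to $I\otimes Z\otimes Y_d$.
\end{lemma}
\begin{proof}
We must show that the image of $f^*\sigma$ in $Z\otimes H\Z\otimes Y_d$ is null over $(X')^{(q)}$. By Lemma \ref{lem:constant}, the fiber of $Z\otimes H\Z\otimes Y_d\to Z\otimes K$ is $(2d+1)$-connective. So by (A) it suffices to show that the image of $f^*\sigma$ in the constant family $Z\otimes K$ is null.

The spectrum $Z\otimes K$ is a $1$-connective $H\F_2$-module, hence is equivalent to $\prod_{j>0}\Sigma^jHA_j$ for some $\F_2$-vector spaces $A_j$. The image of $\sigma$ is thus a sequence of classes $\sigma_j\in H^j(X^{(q+1)};A_j)$. For $j\leq q$, the class $\sigma_j$ lies in $H^j(X;A_j)=\operatorname{Hom}(H_j(X;\F_2),A_j)$, so $f^*\sigma_j=0$. For $j>q$, the group $H^j((X')^{(q)};A_j)$ is zero.
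\end{proof}

The maps $f$ come from the Whitehead tower. Let $B_j$ be the cover of $BO$ in which the first $j$ nonzero homotopy groups have been killed, so that $B_0=BO$, $B_1=BSO$ and $B_2=B\mathrm{Spin}$. By Bott periodicity, $B=B_{h(n)}$.

\begin{theorem}[Stong]\label{thm:stong}
For $j\geq1$, the map $B_j\to B_{j-1}$ is zero on $H_i(-;\F_2)$ for $0<i<2^j$.
\end{theorem}

This is read off from \cite[Theorem A]{Stong}, restated as \cite[Theorem 10.12]{BHS}, as follows. Let $\pi_k$ be the first nonzero homotopy group of $B_{j-1}$, so that $h(k)=j$. Stong proves that the algebra $H^*(B_{j-1};\F_2)$ is generated by the image of $H^*(K(\pi_k,k);\F_2)$ together with classes in those degrees $i$ for which $i-1$ has at least $j$ ones in its binary expansion. All such $i$ are at least $2^j$, and the composite $B_j\to B_{j-1}\to K(\pi_k,k)$ is null.

Since $h(n+8)=h(n)+4$, inspection of $1\leq n\leq8$ gives $\floor{\frac n2}\leq h(n)\leq\frac n2+1$. The numbers in \eqref{eq:Nr} therefore satisfy
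\begin{equation}\label{eq:upper}
N\leq n/2,\qquad r\leq3n/4 .
\end{equation}

\begin{proposition}\label{prop:null}
The Euler class $e_{2n}$ is null over $B^{(2n+r)}$.
\end{proposition}
\begin{proof}
Put $d=2n-1$ and $a=h(n)-N$. We claim that, for $0\leq i\leq N$, the section $e_d$ lifts to $I^{\otimes i}\otimes Y_d$ over the $(4n-1-i)$-skeleton of $B_{a+i}$. There is nothing to prove for $i=0$. If $1\leq i\leq N$, then $a=\lceil\log_2n\rceil+1$, so $2^{a+i}\geq4n$. By Theorem \ref{thm:stong}, Lemma \ref{lem:step} applies to $B_{a+i}\to B_{a+i-1}$ with $q=4n-1-i$ and $Z=I^{\otimes(i-1)}$. This is the inductive step.

Take $i=N$ and compose with $Y_{2n-1}\to Y_{2n}$. By \eqref{eq:upper} we have $2n+r\leq4n-1-N$, so $e_{2n}$ lifts to $I^{\otimes N}\otimes Y_{2n}$ over $B^{(2n+r)}$.

The map $I^{\otimes4}\to\Sph$ has $4$-connective source, so it factors through $\tau_{\geq4}\Sph$. This spectrum is $6$-connective, because $\pi_4\Sph=\pi_5\Sph=0$ \cite{Toda}. Grouping the factors in fours, we see that $I^{\otimes N}\to\Sph$ factors through an $r$-connective spectrum $Z$. Hence over $B^{(2n+r)}$ the section $e_{2n}$ lifts to $Z\otimes Y_{2n}$, whose fibers are $(2n+r+1)$-connective. It is null by (A).
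\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:null} and Lemma \ref{lem:criterion} give the splitting for $\ell<2n+r$. Such $\ell$ are at most $3n-1$ by \eqref{eq:upper}, so Lemma \ref{lem:fiber} identifies $\tau_{\leq\ell}F_n$.

It remains to check that $\ell=2n+\floor{\frac n2}-6$ is allowed, that is, that $r\geq\floor{\frac n2}-5$. Put $c=\lceil\log_2n\rceil$. Since $N\geq\floor{\frac n2}-c-1$, it is enough to have
\[
2\floor{N/4}\geq c-4 .
\]
This is automatic for $n\leq16$. For $18\leq n\leq32$, we have $c=5$ and $N\geq h(18)-6=4$. For $n>32$, we have $c\geq6$ and $N\geq2^{c-2}-c-1\geq2c-4$, so $2\floor{N/4}>N/2-2\geq c-4$. In the one remaining case $n=17$, we compute directly that $r=N=3=\floor{\frac{17}2}-5$.
\end{proof}

\begin{remark}
For $n=14$ and $n=15$, Table 1 of \cite{PS} records the vanishing of the connecting map through degrees $29$ and $31$, whereas the stated range needs $30$ and $32$. In both cases $r=2$, so Proposition \ref{prop:null} supplies the missing degree.
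\end{remark}

\section{Application to vector bundles}\label{sec:gd}

Proposition \ref{prop:null} concerns the fibration $BO(2n)\to BO$ itself, so it has an unstable consequence. We use the following classical result, for which see \cite[Section 3]{KW}: a $(k+1)$-connected fibration over a connected CW complex of dimension at most $2k+1$ has a section if its stable cohomotopy Euler class vanishes.

\begin{proof}[Proof of Corollary \ref{cor:gd}]
Let $X$ be $n$-connected of dimension at most $2n+r$. Any map $X\to BO$ factors up to homotopy through $B^{(2n+r)}$. Pulling back $BO(2n)\to BO$ along it gives a $2n$-connected fibration over $X$. The Euler class of this fibration is the pullback of $e_{2n}$, and so vanishes by Proposition \ref{prop:null}. Since $\dim X\leq4n-1$, the result just quoted applies with $k=2n-1$ and gives a lift $X\to BO(2n)$.
\end{proof}

When $X$ is a sphere, sharper bounds are known from the work of Barratt and Mahowald \cite{BM64}.

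\end{document}
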